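\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{notation}{Notation}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\epsilon}
\newcommand{\hI}{{\hat I}}
\newcommand{\hp}{{\hat p}}
\newcommand{\hD}{\hat D}
\newcommand{\hc}{\hat c}
\newcommand{\mo}{\mu_{\rm o}}
\newcommand{\EE}{\mathtt E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1:} {\sl #2}\par\smallskip\noindent}

\title{\bf Complex Arnol'd--Liouville maps without normal forms}
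\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We give a short proof of the theorems of Biasco and Chierchia on the complex continuation of action--angle variables near separatrices. It uses an explicit Morse chart, one power series, and the compactness of the class of reference potentials. Three inequalities and one domain in the original statements are incorrect as printed. We show this by examples and prove the corrected forms.

\medskip\noindent
MSC2010 numbers: 37J35, 37J40, 70H08, 70H15\\
Key words: Action--angle variables. Separatrices. Morse lemma. Holomorphic dependence on the Hamiltonian.
\end{abstract}

\section{Introduction}

The action--angle variables constructed in Arnol'd's book \cite{A} live on regions filled by compact regular energy curves, and they degenerate at separatrices. Analytic perturbation theory needs to know how fast, since the size of their complex domain enters every averaging or KAM step. Biasco and Chierchia \cite{BC} answered this question for a class of Hamiltonians with one degree of freedom and external parameters, with constants that are uniform over the class. Their results are an ingredient of the singular KAM theory of \cite{BC2}.

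We give a simpler proof of the two main theorems of \cite{BC}, numbered here as there. Theorem~\ref{main} writes the action at energy distance $z$ from a critical level as $\phi(z)+\psi(z)\,z\log z$, with $\phi,\psi$ holomorphic, and gives uniform and perturbative bounds. Theorem~\ref{map} deduces the analyticity radii of the action--angle map.

The proof in \cite{BC} rests on convergent Birkhoff normal forms at the equilibria, with estimates, and on an order--by--order comparison of the perturbed and unperturbed normal forms. Two observations make this unnecessary.
\begin{itemize}
\item Symplectic coordinates are not needed to integrate $p\,dq$. Two square roots turn the Hamiltonian into $uv$ plus a constant, and termwise integration then treats centres and saddles at once.
\item The action is a holomorphic function of the Hamiltonian itself, and the rescaled reference Hamiltonians form a compact set. A qualitative local statement is therefore uniform, and the perturbative bounds follow from the mean value inequality.
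\end{itemize}
The theorems assert only that certain constants exist, and our argument does not compute them.

Three bounds on derivatives in the external parameters, and the domain of the map at elliptic equilibria, are false as printed in the arXiv version of \cite{BC}. Remarks~\ref{rem3} and~\ref{rem4} list the changes, and Appendix~\ref{app} gives the counterexamples. Every other assertion of the two theorems is proved as stated, or on a larger domain. No result of \cite{BC} is used.

The individual ingredients are not new. The logarithmic singularity and its computation in a Morse chart belong to Picard--Lefschetz theory \cite{AGV}. Cutting the curve into pieces near and away from the saddle is standard; see \cite{Z}, where symplectic charts are used. According to \cite{BC}, similar estimates, without control of the constants, are in Neishtadt's thesis \cite{N}. The complex continuation of the period and of the angle is studied in \cite[\S7.2]{NO}, and \cite{BC0} is an earlier treatment with explicit constants. Letting the potential vary in a complex Banach space is a device borrowed from inverse spectral theory \cite{PT,KP}. What we contribute is the remark that, combined with compactness, these tools give the full quantitative statements.

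\section{Hamiltonians in standard form}

For $A\subset\R^m$ let $A_r$ be its open $r$--neighbourhood in $\C^m$; it does not matter whether the Euclidean or the maximum norm is used. Let $\T=\R/2\pi\mathbb Z$ and $\T_s=\{|\Im q|<s\}/2\pi\mathbb Z$. We write $(p,q)$ for the pair called $(p_1,q_1)$ in \cite{BC}. The next two definitions come from that paper.

\begin{definition}
A function $V\in C^2(\T,\R)$ is \emph{$\beta$--Morse} if $|V'|+|V''|\ge\beta$ everywhere and its values at distinct critical points differ by at least $\beta$.
\end{definition}

\begin{definition}
Let $\hD\subset\R^{n-1}$ be a bounded domain, $0<r\le R$, $s,\beta,\e>0$ and $0\le\mu<1$. The Hamiltonian
\[
H(p,q,\hp)=\big(1+\nu(p,q,\hp)\big)\,p^2+G(q,\hp)
\]
is in \emph{standard form}, with reference potential $\bar G(q)$, if the following holds. The functions $\nu$, $G$, $\bar G$ are real analytic on $(-R,R)_r\times\T_s\times\hD_r$, $\T_s\times\hD_r$, $\T_s$ respectively; $G$ and $\bar G$ have zero average in $q$; $\bar G$ is $\beta$--Morse; and on these complex domains
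\[
|\bar G|\le\e,\qquad |G-\bar G|\le\e\mu,\qquad |\nu|\le\mu,\qquad\text{where }\ \e\le2^{-16}r^2 .
\]
\end{definition}

Throughout, $\kappa\ge4$ is a number such that $1/\kappa\le s\le1$, $R/r\le\kappa$ and $\e/\beta\le\kappa$. A bar marks objects attached to $\bar H=p^2+\bar G$.

\begin{remark}\label{rem2}
(i) Dividing $p,\hp,R,r$ by $\sqrt\e$ and $H,\beta$ by $\e$ gives a standard form with $\e=1$ and the same $s,\mu,\kappa$. Both theorems below are invariant under this scaling.

(ii) Let $\mu$ be small in terms of $\kappa$. Cauchy estimates give $|p\,\partial_p\nu|\le8\kappa\mu$ for $p\in(-R,R)_{3r/4}$. Hence
\begin{equation}\label{y}
y:=p\sqrt{1+\nu}
\end{equation}
has $\partial_py$ close to $1$ there. On real points $y$ increases with $p$, so the level curves of $H$ are arranged like those of $y^2+G(q)$.

(iii) For real $|p|<R+r$ we have $|H-p^2|\le4\kappa^2r^2\mu+2\e$. So for small $\mu$ the phase space $\{|p|<R+r,\ H<R^2+Rr\}$ contains $\{|p|<R+r/3\}$ and is contained in $\{|p|<R+r/2\}$.
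\end{remark}

\section{The actions near critical energies}

Let $\bar\theta_0<\dots<\bar\theta_{2N}=\bar\theta_0+2\pi$ be the critical points of $\bar G$, starting from the absolute maximum. Even indices are maxima and odd indices are minima. For small $\mu$ they continue to the critical points $\theta_k(\hp)$ of $G$, with critical values $E_k(\hp)$; this is checked in Steps 1 and 3 below. There are $2N+1$ families of closed curves $\gamma_i(E)\subset\{H=E\}$, defined for $E^i_-<E<E^i_+$, where $E^i_-:=E_i$.
\begin{itemize}
\item For $0<i<2N$, take on each side of $\theta_i$ the nearest maximum that is higher than $E_i$, and let $E^i_+$ be the smaller of these two values. Then $\gamma_i(E)$ is the oval lying over the component of $\{G<E\}$ that contains $\theta_i$.
\item For $i=0$ and $i=2N$, let $E^i_+:=R^2+Rr$. Then $\gamma_i(E)$ is the lower, respectively upper, component of $\{H=E\}$.
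\end{itemize}
We call $E^i_\pm$ a \emph{saddle end} if it is the value of $G$ at a maximum. The saddle ends are $E^i_+$ for $0<i<2N$ and $E^i_-$ for even $i$. For odd $i$, $E^i_-$ is the energy of a centre.

Orient the curves by the flow, write $\hI=\hp$, and define the actions
\[
I^i(E,\hI):=\frac1{2\pi}\oint_{\gamma_i(E)}p\,dq .
\]
Recall from \cite{A} that $2\pi\,\partial_EI^i$ is the period $T$ of $\gamma_i(E)$.

\begin{theorem}\label{main}
There is $c=c(n,\kappa)\ge2^8\kappa^3$ such that, if $H$ is in standard form and $\mu\le c^{-2}$, the following holds for all $0\le i\le2N$. Put $\mo:=\mu\sqrt\e/r$.

\smallskip\noindent
{\rm(i)} {\bf(Representation)} For each end $E^i_\pm$ other than $E^0_+$ and $E^{2N}_+$ there are real analytic functions $\phi^i_\pm,\psi^i_\pm$ on $\{|z|<1/c\}\times\hD_r$ such that
\[
I^i\big(E^i_\pm(\hI)\mp\e z,\hI\big)=\phi^i_\pm(z,\hI)+\psi^i_\pm(z,\hI)\,z\log z\qquad(0<z<1/c,\ \hI\in\hD).
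\]
On their complex domain they satisfy
\[
|\phi^i_\pm|+|\psi^i_\pm|\le c\sqrt\e,\qquad
|\phi^i_\pm-\bar\phi^i_\pm|+|\psi^i_\pm-\bar\psi^i_\pm|\le c\sqrt\e\,\mu ,
\]
and $|\partial_\hI\phi^i_\pm|+|\partial_\hI\psi^i_\pm|\le c\mo$ for $\hI\in\hD_{r/2}$.

\smallskip\noindent
{\rm(ii)} {\bf(Values at $z=0$)} At a saddle end, $|\psi^i_\pm(0,\hI)|\ge\sqrt\e/c$ on $\hD_r$ and $\pm\psi^i_\pm(0,\hI)>0$ on $\hD$. For odd $i$, $\phi^i_-(0,\hI)=0$ and $\psi^i_-\equiv0$.

\smallskip\noindent
{\rm(iii)} {\bf(Real bounds)} For $\hI\in\hD$ and $E^i_-<E<E^i_+$,
\[
\partial_EI^i\ge\frac1{c\sqrt\e}\quad(0<i<2N),\qquad
\partial_EI^i\ge\frac1{c\sqrt{E+\e}}\quad(i=0,2N).
\]
{\rm(iv)} {\bf(Complex bounds)} Let $\lambda>0$ satisfy $c\mu\le\lambda\le1/c$. Let $\cE^i_\lambda$ be the set of $E\in\C$ with $|\Im E|<\e/c$ and
\[
\Re E\in\begin{cases}
(\bar E^i_--\e/c,\ \bar E^i_+-\lambda\e),& i\text{ odd},\\
(\bar E^i_-+\lambda\e,\ \bar E^i_+-\lambda\e),& i\text{ even},\ 0<i<2N,\\
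(\bar E^i_-+\lambda\e,\ \bar E^i_+),& i=0,2N.
\end{cases}
\]
Then $I^i$ and $\bar I^i$ are holomorphic on $\cE^i_\lambda\times\hD_r$, where
\[
|\partial_E\bar I^i|\le c^2\,\frac{|\log\lambda|}{\sqrt\e},\qquad
|\partial_EI^i-\partial_E\bar I^i|\le\frac{c^2\mu}{\lambda\sqrt\e}.
\]
On $\cE^i_\lambda\times\hD_{r/2}$,
\begin{equation}\label{corr}
|\partial_\hI I^i|\le c^2\mo\Big(|\log\lambda|+\sqrt{|E|/\e}\Big).
\end{equation}
\end{theorem}

\begin{remark}\label{rem3}
(i) In \cite{BC}, \eqref{corr} is printed without the factor in parentheses. Both terms of this factor are necessary (Appendix~\ref{app}). The logarithm appears because the critical energy moves with $\hI$. At fixed $z$, part (i) gives a bound without it.

(ii) Several estimates are stated in \cite{BC} on $\hD_{r/2}$ or $\hD_{r/4}$ where we have $\hD_r$ or $\hD_{r/2}$.
\end{remark}

\begin{notation}
The letter $C$ and the symbols $\lesssim$, $\asymp$, $O(\cdot)$ refer to constants depending only on $n$ and $\kappa$. They do not depend on $c$, which is chosen last, so $\mu$ is as small as needed. We usually drop the index $i$.
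\end{notation}

\noindent{\bf Proof of Theorem \ref{main}.} By Remark~\ref{rem2} we take $\e=1$. Then $r\ge2^8$, $\beta\ge1/\kappa$ and $\mo=\mu/r$.

\step1{The Hamiltonian as a variable}
Let $X$ be the complex Banach space of pairs $h=(\nu,G)$ of bounded holomorphic functions on $\{|p|<8\}\times\T_{1/(2\kappa)}$ and on $\T_{1/(2\kappa)}$, with the supremum norm. Call $h$ real if $\nu$ and $G$ are real at real points. The function $H_h=(1+\nu)p^2+G$ is holomorphic in $(p,q,h)$. Cauchy estimates and the implicit function theorem hold for holomorphic maps of Banach spaces as in finite dimension \cite[Appendices A, B]{PT}. The given Hamiltonian is a holomorphic map $\hI\mapsto h(\hI)$ from $\hD_r$ to $X$, with
\begin{equation}\label{close}
\|h(\hI)-\bar h\|\le\mu,\qquad \bar h:=(0,\bar G).
\end{equation}

Let $K\subset X$ consist of all $(0,V)$ such that $V$ is $1/\kappa$--Morse, and is real analytic and bounded by $1$ on $\T_{1/\kappa}$. This set contains $\bar h$ and depends only on $\kappa$. \emph{It is compact.} Indeed, it is relatively compact by Montel's theorem, and the inequality $|V'|+|V''|\ge1/\kappa$ passes to limits. So each critical point of a limit is nondegenerate, hence is a limit of critical points, and the gaps between critical values also pass to the limit.

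Near any $h_0\in K$, the implicit function theorem continues the critical points and values to holomorphic functions $\theta_k(h)$, $E_k(h)$. For real $h$ near $h_0$ there are no other real critical points, and the order of the points and of the values is unchanged. Thus the actions $I(E,h)$ are defined as above for $E<6$. Also $N$ is locally constant on $K$, so $N\lesssim1$.

\step2{The local form of the action}
Fix $h_0\in K$ and a real $E^0$, and let $w=(E,h)$ vary near $w_0=(E^0,h_0)$. A \emph{moving point} is a holomorphic map $w\mapsto A(w)\in\{H_h=E\}$ that is real for real $w$.

\begin{lemma}\label{arc}
Let $\gamma$ be a compact arc of the real curve $\{H_{h_0}=E^0\}$ containing no equilibrium. Let $A,B$ be moving points such that $A(w_0),B(w_0)$ are its endpoints. For real $w$ near $w_0$, an arc $\gamma(w)\subset\{H_h=E\}$ close to $\gamma$ joins $A(w)$ to $B(w)$, and $\int_{\gamma(w)}p\,dq$ extends holomorphically to a neighbourhood of $w_0$.
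\end{lemma}

\begin{proof}
Near each point of $\gamma$ the level curves are graphs $p=f(q,w)$ or $q=f(p,w)$, with $f$ holomorphic on the product of a disc and a neighbourhood of $w_0$. Freezing the first argument of $f$ gives a moving point through any point of $\gamma$. Cutting $\gamma$ at finitely many points, we may therefore assume that one graph suffices. The integral is then $\int_{q(A)}^{q(B)}f\,dq$ or $\int_{p(A)}^{p(B)}p\,\partial_pf\,dp$, which is holomorphic in $w$.
\end{proof}

\begin{lemma}\label{local}
{\rm(a)} If $E^0\le5$ lies in $[E_-(h_0),E_+(h_0)]$ and is not a saddle end, then $I(E,h)$ extends holomorphically to a neighbourhood of $(E^0,h_0)$. For odd $i$, $I(E_i(h),h)=0$.

{\rm(b)} If $E_\pm$ is a saddle end, there are $\phi,\psi$, holomorphic near $(0,h_0)$ and real at real points, such that for real $h$ and $z>0$
\[
I\big(E_\pm(h)\mp z,h\big)=J(z,h):=\phi(z,h)+\psi(z,h)\,z\log z,\qquad \pm\psi(0,h)>0 .
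\]
\end{lemma}

\begin{proof}
If $E^0$ is not an end, $\gamma_i(E^0)$ contains no equilibrium, and Lemma~\ref{arc} applies with $A=B$.

Now let $E^0=E_k(h_0)$ be an end. Near $(\theta_k(h_0),h_0)$ write $G-E_k=-(q-\theta_k)^2g$, with $g(q,h)$ holomorphic and nonzero. With $y$ as in \eqref{y}, set
\[
x=(q-\theta_k)\sqrt g,\qquad u=y+x,\qquad v=y-x,\qquad\text{so that}\quad H_h=E_k(h)+uv .
\]
By the inverse function theorem there is $a>0$ such that $p,q$ are bounded holomorphic functions of $(u,v,h)$ for $|u|,|v|<3a$ and $h$ near $h_0$. On a curve $uv={\rm const}$ we have $dv=-v\,du/u$, so
\begin{equation}\label{F}
p\,dq=F\,\frac{du}u,\qquad F:=p\,(u\,\partial_uq-v\,\partial_vq)=\sum_{m,l\ge0}F_{ml}(h)\,u^mv^l .
\end{equation}
Here $F_{00}=0$, and $|F_{ml}|\le M(2a)^{-m-l}$ for some $M$.

\emph{Centre.} For real $h,p,q$ the number $x$ is imaginary, so $u$ and $v$ are complex conjugates. The oval of energy $E_k+z$ is the circle $|u|=\sqrt z$, $v=z/u$. By \eqref{F} its action is $\pm\sqrt{-1}\,\sum_{m\ge1}F_{mm}(h)z^m$, which completes (a).

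\emph{Saddle.} Now the chart is real for real $h$. The level $E_k\mp z$ meets the square $Q=\{(u,v)\in\R^2:|u|,|v|\le a\}$ in two arcs of hyperbola. After changing the signs of $u,v$ if necessary, each arc is $v=z/u$, $z/a\le u\le a$. Termwise integration of \eqref{F} along it gives
\begin{equation}\label{series}
\int p\,dq=\sum_{m\ne l}F_{ml}\,\frac{a^{m-l}z^l-a^{l-m}z^m}{m-l}+(2\log a-\log z)\sum_{m\ge1}F_{mm}z^m .
\end{equation}
For complex $|z|<a^2$ both series are dominated by $\sum2M\,2^{-m-l}$. So \eqref{series} has the form $\phi+\psi\,z\log z$, and the endpoints of the hyperbolic arcs are moving points up to and including $z=0$.

The critical values are distinct, so the level $\{H_{h_0}=E^0\}$ contains no other equilibrium. Its four branches leaving $Q$ are therefore joined in pairs by two compact regular arcs outside $Q$. By Lemma~\ref{arc} these two arcs persist and join the endpoints of the hyperbolic arcs in a fixed pattern, and their integrals are holomorphic near $(0,h_0)$. The curve $\gamma_i$ passes through $Q$. It thus consists of one or two hyperbolic arcs and as many outer arcs, the same ones for all small $z>0$ and all real $h$ near $h_0$. Adding their integrals gives the formula in (b).

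Differentiating that formula gives $T/2\pi=\pm\psi(0,h)\,|\log z|+\text{(a bounded function of $z$)}$. As $z\to0^+$ the orbit passes arbitrarily close to the saddle, so $T\to\infty$. Hence $\pm\psi(0,h)>0$.
\end{proof}

\step3{Uniformity}
A holomorphic function is locally bounded together with its derivatives. Cover $K$ by finitely many small neighbourhoods given by Step 1 and Lemma~\ref{local}(b), and take a Lebesgue number of the cover. We obtain $\delta=\delta(\kappa)\in(0,1/\kappa)$ with the following property.
\begin{itemize}
\item[(S)] For $|z|<\delta$ and $\|h-\bar h\|<\delta$, the functions $\theta_k,E_k$, and $\phi,\psi$ at each saddle end, are holomorphic and are $O(1)$ together with their first and second derivatives. Moreover $|\psi|\asymp1$, and $|\partial_zJ|\asymp\big|\log|z|\big|$ when $\Re z>0$.
\end{itemize}
The last assertion follows from $\partial_zJ=\psi\log z+O(1)$ after decreasing $\delta$. By \eqref{close}, we have in particular $|\theta_k(\hI)-\bar\theta_k|+|E_k(\hI)-\bar E_k|\lesssim\mu$ on $\hD_r$.

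Call $E^0\in[\bar E_-,\bar E_+]$ \emph{regular} if its distance from the saddle ends of this interval is at least $\delta/4$, and put $L=\sqrt{1+|E^0|}$. We claim that for some $\delta'=\delta'(\kappa)>0$ the following holds.
\begin{itemize}
\item[(R)] If $E^0$ is regular, then $I$ and $\bar I$ are holomorphic on $\{|E-E^0|<\delta'L^2\}\times\hD_r$, and there $|I|\lesssim L$ and $|I-\bar I|\lesssim\mu L$.
\end{itemize}
The pairs $(E^0,\bar h)$ with $\bar h\in K$ and $E^0\le5$ regular form a compact set. For them, (R) follows from Lemma~\ref{local}(a) by the same covering argument, together with \eqref{close} and the mean value inequality.

If $E^0>5$, then $i=0$ or $2N$. Let $|E-E^0|<E^0/(32\kappa)$, let $q$ be real, and put $\eta=\sqrt{E-\bar G(q)}$. Then $|\eta|^2\ge3$, and $\eta$ is within $r/16$ of $\sqrt{E^0-\bar G(q)}\in[2,R+r/2]$. For $|\xi|\le2\mu$ the points $p=\pm\eta(1+\xi)$ therefore lie in $(-R,R)_{3r/4}$, and the equation $H=E$ reads
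\[
(2\xi+\xi^2)+\big[\nu\,(1+\xi)^2+(G-\bar G)/\eta^2\big]=0 .
\]
If $\mu=0$, then $\xi=0$ solves it. Otherwise, on $|\xi|=2\mu$ the first term has modulus greater than $3\mu$ and the second has modulus less than $2\mu$. By Rouch\'e's theorem there is exactly one root with $|\xi|<2\mu$. It is holomorphic in $(E,\hI)$ and real for real data. Thus $I=\frac1{2\pi}\int_0^{2\pi}\eta\,(1+\xi)\,dq$ and $\bar I=\frac1{2\pi}\int_0^{2\pi}\eta\,dq$, and (R) follows.

\step4{Proof of {\rm(i)}, {\rm(ii)} and {\rm(iii)}}
At a saddle end, substitute $h=h(\hI)$ in $\phi,\psi$ and use (S). At a centre, take $\phi=I(E_i(\hI)+z,\hI)$ and $\psi=0$, and use (R). In both cases $\phi,\psi$ are $O(1)$, and they differ from $\bar\phi,\bar\psi$ by $O(\mu)$ on $\hD_r$. Since $\bar\phi,\bar\psi$ do not depend on $\hI$, Cauchy estimates bound the $\hI$--derivatives by $C\mu/r$ on $\hD_{r/2}$. This proves (i). Part (ii) is contained in (S) and Lemma~\ref{local}.

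Part (iii) is a lower bound on the period. An oval lies in $|p|\le2$, where the vector field has derivative $O(1)$. Its velocity $\dot\Gamma$ has zero mean, so
\[
\max|\dot\Gamma|\le T\max|\ddot\Gamma|\lesssim T\max|\dot\Gamma|,
\]
and $T\gtrsim1$. (This is a weak form of Yorke's bound \cite{Y}.) On an outer curve $E>0$, because $G$ has zero average. There $|\dot q|=2|y\,\partial_py|\lesssim\sqrt{E+1}$, so $2\pi\lesssim T\sqrt{E+1}$.

\step5{Proof of {\rm(iv)}}
Let $E\in\cE_\lambda$, and suppose first that $|E-\bar E_\pm|<\delta/2$ for a saddle end. For $\|h-\bar h\|\le\mu$, the number $z=\pm(E_\pm(h)-E)$ satisfies $|z|<\delta$ and $\Re z\ge\lambda-C\mu\ge\lambda/2$. By (S), $I=J(z,h)$ is holomorphic in $(E,h)$, with first derivatives $O(|\log\lambda|)$ and second derivatives $O(1/\lambda)$. Integrating along the segment from $\bar h$ to $h(\hI)$, we get
\[
|\partial_E\bar I|\lesssim|\log\lambda|,\qquad
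|\partial_E(I-\bar I)|\lesssim\mu/\lambda,\qquad
|I-\bar I|\lesssim\mu|\log\lambda| .
\]
Every other point of $\cE_\lambda$ is within $2/c$ of a regular energy. There (R) and Cauchy estimates bound the same three quantities by $C/L$, $C\mu/L$ and $C\mu L$.

These local extensions are defined on products of $\hD_r$ with convex sets symmetric about the real axis. They equal the action at real points, so they agree on overlaps. A Cauchy estimate in $\hI$ for $I-\bar I$ now gives \eqref{corr}. \qed

\section{The complex action--angle map}

Let $\EE^i(I,\hI)$ be the inverse of $E\mapsto I^i(E,\hI)$. Let $\cB^i(\lambda)$ be the set of points $(I^i(E,\hI),\hI)$ such that $\hI\in\hD$ and $E\in(E^i_-,E^i_+)$ is at distance more than $\lambda\e$ from the saddle ends.

We count the angle from the point $(p_*,\theta_*)$ of $\gamma_i$ lying over a minimum $\theta_*$ of $G$. We take $\theta_*=\theta_i$ for odd $i$, $\theta_*=\theta_{i+1}$ for even $i<2N$, and $\theta_*=\theta_1$ for $i=2N$. We take $p_*>0$, except that $p_*<0$ for $i=0$. Let $\Gamma(t)$ be the solution of Hamilton's equations issuing from this point. The Arnol'd--Liouville map $\Phi^i:(I,\hI,\varphi,\hat\varphi)\mapsto(p,\hp,q,\hat q)$, generated by $\hI\cdot\hat q+\int_{\theta_*}^qp\,dq$, is
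\begin{equation}\label{Phi}
\begin{gathered}
(p,q)=\Gamma(t),\qquad t=\varphi\,\partial_EI^i,\qquad \hp=\hI,\qquad \hat q=\hat\varphi+\chi,\\
\chi=p_*\,\partial_\hI\theta_*+\int_0^t\big(\partial_\hp H(\Gamma(\tau),\hI)-\partial_\hI\EE^i\big)\,d\tau .
\end{gathered}
\end{equation}

\begin{theorem}\label{map}
There is $\hc=\hc(n,\kappa)\ge4c^2$ such that the following holds for $\mu\le1/\hc$, $0<\lambda\le1/\hc$ and $0\le i\le2N$. Put
\[
\rho=\frac{\sqrt\e}{\hc}\,\lambda|\log\lambda|,\qquad
\sigma=\frac1{\hc\,|\log\lambda|},\qquad
\hat\lambda=\lambda|\log\lambda|^3 .
\]
{\rm(i)} The function $\EE=\EE^i$ is holomorphic on $\cB^i(\lambda)_\rho$, where
\begin{gather*}
|\partial_I\EE|\le\hc\sqrt{\e+|\EE|},\qquad |\partial_I^2\EE|\le\hc/\hat\lambda,\\
|\partial^2_{I\hI}\EE|\le\hc\Big(\frac\mo{\hat\lambda}+\frac{\mu\sqrt{|\EE|}}r\Big),\qquad
|\partial^2_\hI\EE|\le\hc\Big(\frac{\mo^2}{\hat\lambda}+\frac{\mu\,(\e+|\EE|)}{r^2}\Big).
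\end{gather*}
{\rm(ii)} The map $\Phi^i$ extends to a real analytic map
\[
\cB^i(\lambda)_\rho\times\T^n_\sigma\ \to\ (-R,R)_r\times\hD_r\times\T^n_{s/4},
\]
provided that, for odd $i$, the points with $I\in(-\infty,0]$ are removed.

\smallskip\noindent
{\rm(iii)} The set of $(p,q,\hp)\in(-R-\frac r3,R+\frac r3)\times\T\times\hD$ that lie on no curve $\gamma_i$ with actions in $\cB^i(\lambda)$ has measure at most $\hc\sqrt\e\,\operatorname{meas}(\hD)\,\lambda|\log\lambda|$.
\end{theorem}

\begin{remark}\label{rem4}
There are three changes from \cite{BC}, each forced by an example in Appendix~\ref{app}. The term $\mu\sqrt{|\EE|}/r$ is absent there; it matters only for $i=0,2N$. The last bound in (i) is printed with $\e I$ in place of $\e+|\EE|$. Finally, the half--line in (ii) is not removed.
\end{remark}

\noindent{\bf Proof of Theorem \ref{map}.} Again $\e=1$, and $\hc$ is chosen last. Fix $(I^0,\hI^0)\in\cB(\lambda)$, with energy $E^0$, and put $L=\sqrt{1+|E^0|}\lesssim r$. It suffices to work on $P=\{|I-I^0|<\rho,\ |\hI-\hI^0|<\rho\}$, since the local extensions agree at real points. We distinguish two cases.
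\begin{itemize}
\item \emph{Near case:} $E^0=E_\pm(\hI^0)\mp z^0$ for a saddle end, with $z^0<\delta/2$. We use $z$ and $J$ as in Lemma~\ref{local}(b), and put $d=z^0$. Here $L\asymp1$.
\item \emph{Far case:} otherwise. We put $z=E$, $z^0=E^0$, $J=I^i$ and $d=1$. Here $E^0$ is within $C\mu$ of a regular energy.
\end{itemize}
Let $\ell=1+|\log d|$. Since $\lambda\le d\le1$, we have $\rho\le d\ell/\hc$, $\ell\lesssim|\log\lambda|$ and $\hat\lambda\lesssim d\ell^3\lesssim1$.

\step1{The energy}
By (S), (R), Theorem~\ref{main}(iii) and Cauchy estimates, for $|z-z^0|<dL^2/C$ and $|\hI-\hI^0|<\rho$ we have
\begin{equation}\label{J}
|J_z|\asymp\frac\ell L,\quad |J_{zz}|\lesssim\frac1{dL^3},\quad
|J_\hI|\lesssim\mo L,\quad |J_{z\hI}|\lesssim\frac{\mo\ell}L,\quad |J_{\hI\hI}|\lesssim\frac{\mo L}r .
\end{equation}
Let $(I,\hI)\in P$. On the circle $|z-z^0|=b\rho L/\ell$, the function $J(z,\hI)-I$ differs from $J_z(z^0,\hI^0)(z-z^0)$, whose modulus is $\asymp b\rho$, by $O(\rho+b^2\rho/\hc)$. Fix $b$ large, and then $\hc$. Rouch\'e's theorem gives a holomorphic solution $z(I,\hI)$ of $J=I$ on $P$, with $|z-z^0|\lesssim dL/\hc$. Implicit differentiation and \eqref{J} give
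\begin{gather*}
|z_I|\lesssim\frac L\ell,\qquad |z_\hI|\lesssim\frac{\mo L^2}\ell,\qquad
|z_{II}|=\frac{|J_{zz}|}{|J_z|^3}\lesssim\frac1{d\ell^3},\qquad
|z_{I\hI}|=\frac{|J_{z\hI}+J_{zz}z_\hI|}{|J_z|^2}\lesssim\frac{\mo L}{d\ell^3},\\
|z_{\hI\hI}|\le\frac{|J_{\hI\hI}|+2|J_{z\hI}||z_\hI|+|J_{zz}||z_\hI|^2}{|J_z|}\lesssim\frac{\mo L^2}r+\frac{\mo^2L^2}{d\ell^3}.
\end{gather*}
In the far case $\EE=z$ and $d\ell^3=1$. In the near case $\EE=E_\pm(\hI)\mp z$, where $|\partial_\hI E_\pm|\lesssim\mo$ and $|\partial_\hI^2E_\pm|\lesssim\mo/r$. As $1+|\EE|\asymp L^2$ on $P$, this proves (i).

\step2{The orbits}
From now on $P$ is slit along $I\le0$ if $i$ is odd, and $p$ is measured in units of $L$. Let $\Gamma^0$ be the real orbit corresponding to $(I^0,\hI^0)$, of period $T^0\asymp\ell/L$. We claim that on $P$ the solution $\Gamma(t)$ exists for $0\le t\le T^0$ and stays within $O(\hc^{-1/2})$ of $\Gamma^0(t)$.

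The function $W=\EE-G(\theta_*,\hI)$ varies by $O(L/\hc)$ on $P$, and it has no zeros there. Indeed, $|W|\gtrsim L^2$ for even $i$, while for odd $i$ the equality $W=0$ forces $I=0$. Since $P$ is simply connected, $\sqrt W$ is holomorphic on it, and varies by $O(L\hc^{-1/2})$. Solving $y=\pm\sqrt W$ for $p$ (Remark~\ref{rem2}) continues $p_*$ to $P$ and proves the claim at $t=0$.

In our units, and with time multiplied by $L$, the vector field and its derivative are $O(1)$ on a complex neighbourhood of $\Gamma^0$ of size $\asymp1$. Replacing $\hI^0$ by $\hI$ changes the field by $O(\mo\rho)$. Gronwall's inequality therefore propagates the claim over any time interval of length $O(1/L)$. This settles the far case.

In the near case, $\Gamma^0$ passes at most twice through the square $Q$ of Lemma~\ref{local}. The cover used for (S) is finite, so $a\asymp1$, the charts have uniform bounds, and the time spent outside $Q$ is $O(1)$. It remains to cross $Q$. There the equations are $\dot u=\omega u$, $\dot v=-\omega v$, where $\omega(u,v,h)$ is, up to sign, the Jacobian of the chart, so $|\omega|\asymp1$. Exchanging $u$ and $v$ if necessary, we may assume that along $\Gamma^0=(u^0,v^0)$ the modulus $|v^0|$ decreases from $a$ to $d/a$. The passage lasts $O(\ell)$, and $\int(|u^0|+|v^0|)\,dt\lesssim1$.

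Write $v=v^0e^\xi$. Conservation of energy gives $u=u^0(z/z^0)e^{-\xi}$. As long as $|\xi|\le1/4$,
\[
|\dot\xi|=\big|\omega(u,v,h(\hI))-\omega(u^0,v^0,h(\hI^0))\big|
\lesssim(|u^0|+|v^0|)\big(|\xi|+1/\hc\big)+\mo\rho .
\]
At the entrance $|\xi|\lesssim\hc^{-1/2}$, and $\rho\ell\lesssim1/\hc$. By Gronwall's inequality $|\xi|\lesssim\hc^{-1/2}$ throughout the passage. This proves the claim, and also shows that $\int(|u|+|v|)\,dt\lesssim1$.

\step3{The map and the measure}
Let $|\varphi-\varphi^0|<\sigma$ with $\varphi^0\in[0,2\pi]$. By \eqref{J}, the time $t$ in \eqref{Phi} differs from $t^0=\varphi^0T^0/2\pi$ by
\[
O\Big(\frac{\sigma\ell}L+\frac{|z-z^0|}{dL^3}+\frac{\mo\ell\rho}L\Big)=O\Big(\frac1{\hc L}\Big).
\]
Cauchy's existence theorem continues $\Gamma$ from $t^0$ to $t$, holomorphically in all the data and within $O(\hc^{-1/2})$ of $\Gamma^0(t^0)$. Since $|p|<R+r/2$ on $\Gamma^0$ and $L\lesssim r$, we get $(p,q)\in(-R,R)_r\times\T_{s/4}$.

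In the far case both terms of $\chi$ are $O(\mo L)$. In the near case the first term is $O(\mo)$, and the integrand is $[\partial_\hp H-\partial_\hI E_\pm]+O(\mo/\ell)$. The bracket is $O(\mo)$ and vanishes at the saddle, so it is $O(\mo(|u|+|v|))$ during the passages through $Q$. In both cases $\chi=O(\mo L)=O(\mu)$, and hence $|\Im\hat q_j|<s/4$ for each $j$. Periodicity in $\varphi$ persists by analytic continuation. This proves (ii).

By Remark~\ref{rem2}(iii), for each $\hI$ the set in (iii) is contained, up to a null set, in at most $4N$ annuli adjacent to saddle ends. By (S), each has area $2\pi|J(\lambda,\hI)-\phi(0,\hI)|\lesssim\lambda|\log\lambda|$. Integration over $\hD$ gives (iii). \qed

\appendix
\section{Three examples}\label{app}

Take $n=2$, $R=r=s=1$, $\hD=(-1,1)$, $\e\le2^{-16}$, $\bar G=\frac\e2\cos q$, $\beta=\e/2$ and $\kappa=4$. Then $\mo=\mu\sqrt\e$. Put $A=1+\mu\hp^2/4$, so that $|A-1|\le\mu$ on $\hD_1$. Derivatives are evaluated at $\hp=1/2$.

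\medskip\noindent
(a) Let $H=p^2+A\bar G$. Then $I^1(E,\hp)=\sqrt A\,\bar I^1(E/A)$, and
\[
\partial_\hp I^1=\frac\mu4\Big(\frac{\bar I^1(E/A)}{2\sqrt A}-\frac E{A^{3/2}}\,\partial_E\bar I^1(E/A)\Big).
\]
Choose $\lambda=c\mu$ and $E=\e/2-2\lambda\e\in\cE^1_\lambda$, and let $\mu\to0$. The period of the pendulum diverges logarithmically, so $|\partial_\hp I^1|\asymp\mo|\log\lambda|$. Hence the logarithm in \eqref{corr} cannot be dropped.

In the same example $\EE^1(0,\hp)=-A\e/2$, so $|\partial_\hp^2\EE^1|=\e\mu/4$ at $I=0$. The bound printed in \cite{BC} equals $\hc\,\e\mu^2/\hat\lambda$ at that point, and it fails as $\mu\to0$ with $\lambda$ fixed.

\medskip\noindent
(b) Let $H=Ap^2+\bar G$, and let $\e\to0$ with $\mu>0$ and $\lambda$ fixed. Near $E=1$ the action $I^{2N}$ tends to $\sqrt{E/A}$, and $\EE^{2N}$ tends to $AI^2$, with all derivatives. So $\partial_\hp I^{2N}$, $\partial^2_{I\hp}\EE^{2N}$ and $\partial^2_\hp\EE^{2N}$ have nonzero limits of order $\mu$, while the three printed bounds tend to zero. The energy--dependent terms in \eqref{corr} and in the last two bounds of Theorem~\ref{map}(i) are therefore needed.

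\medskip\noindent
(c) Let $H=\bar H$ and $i=1$. The set $\cB^1(\lambda)_\rho$ contains points with $I=0$. If $\Phi^1$ were holomorphic there, for any choice of the origin of the angle, the oval of action $I$ would have diameter $O(I)$ as $I\to0^+$. Its area would be $O(I^2)$, whereas it equals $2\pi I$.

\begin{thebibliography}{99}\footnotesize

\bibitem{A} V.~I. Arnol'd, \emph{Mathematical Methods of Classical Mechanics}, 2nd ed., Springer, 1989.

\bibitem{AGV} V.~I. Arnol'd, S.~M. Gusein-Zade, A.~N. Varchenko, \emph{Singularities of Differentiable Maps, Vol.~II}, Birkh\"auser, 1988.

\bibitem{BC0} L. Biasco, L. Chierchia, \emph{Action-angle variables for generic 1D mechanical systems}, arXiv:2003.05211.

\bibitem{BC} L. Biasco, L. Chierchia, \emph{Complex Arnol'd--Liouville maps}, Regul. Chaotic Dyn. 28 (2023), 395--424; arXiv:2306.00875.

\bibitem{BC2} L. Biasco, L. Chierchia, \emph{Singular KAM theory}, arXiv:2309.17041.

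\bibitem{KP} T. Kappeler, J. P\"oschel, \emph{KdV \& KAM}, Springer, 2003.

\bibitem{N} A.~I. Neishtadt, Doctoral thesis, 1989 (in Russian), Ch.~3, \S7; cited after \cite{BC}.

\bibitem{NO} A. Neishtadt, A. Okunev, \emph{Averaging and passage through resonances in two-frequency systems near separatrices}, arXiv:2108.08540.

\bibitem{PT} J. P\"oschel, E. Trubowitz, \emph{Inverse Spectral Theory}, Academic Press, 1987.

\bibitem{Y} J.~A. Yorke, \emph{Periods of periodic solutions and the Lipschitz constant}, Proc. Amer. Math. Soc. 22 (1969), 509--512.

\bibitem{Z} N.~T. Zung, \emph{Kolmogorov condition near hyperbolic singularities of integrable Hamiltonian systems}, arXiv:0706.1590.

\end{thebibliography}

\end{document}
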